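# Sarason's theorem for arbitrary holomorphic semigroups: description and comparison of the spaces of strong continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chalmoukis and Daskalogiannis characterized the holomorphic semigroups $(\varphi_t)$ whose space of strong continuity $[\varphi_t,X]$ is as small as possible, for $X=BMOA$ and the Bloch space. Chalmoukis and Moreno extended this to a scale of Möbius invariant spaces. We describe $[\varphi_t,X]$ explicitly for every semigroup. We then characterize, in terms of the generators, all pairs of semigroups with $[\varphi_t,X]\subseteq[\psi_t,X]$. The criterion does not depend on $X$. Taking $\psi_t(z)=e^{-t}z$ recovers the minimality theorems on a larger scale of spaces, and shows that every non-minimal $[\varphi_t,X]$ contains $\ell^\infty$.

## 1. Introduction

### Setting

A *semigroup* is a nontrivial continuous one-parameter semigroup $(\varphi_t)_{t\ge0}$ of holomorphic self-maps of the unit disc $\mathbb D$. Its generator is $G=\partial_t\varphi_t|_{t=0}$. For a space $X$ of holomorphic functions, put
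$$[\varphi_t,X]=\{f\in X:\ \|f\circ\varphi_t-f\|_X\to0\text{ as }t\to0^+\}.$$

Let $d$ be the distance of the hyperbolic metric $|dz|/(1-|z|^2)$, and let $B(z,r)$ denote its closed balls. Write
$$d\lambda=\frac{dA}{(1-|z|^2)^2},\qquad K(a,z)=1-\Big|\frac{a-z}{1-\bar az}\Big|^2,\qquad Df(z)=(1-|z|^2)|f'(z)|.$$
The Bloch space $\mathcal B$ has the seminorm $\|f\|_{\mathcal B}=\sup Df$. For measurable $h\ge0$ let
$$N_{p,s}(h)=\sup_{a\in\mathbb D}\Big(\int_{\mathbb D}h^p\,K(a,\cdot)^s\,d\lambda\Big)^{1/p}.$$
The space $X=X_{p,s}$, often written $F(p,p-2,s)$, consists of the holomorphic $f$ with $\|f\|_X=N_{p,s}(Df)<\infty$. We call $X$ *admissible* if
$$1\le p<\infty,\qquad s>0,\qquad p+2s>2.$$
Examples are $BMOA=X_{2,1}$, $Q_s=X_{2,s}$, $BMOA_p=X_{p,1}$, and $\mathcal B=X_{p,s}$ for $s>1$. The closure of the polynomials in $X$ is denoted by $X^0$. It is $VMOA$ for $X=BMOA$, and the little Bloch space $\mathcal B_0$ for $X=\mathcal B$. We work modulo constants, which is harmless because $f(\varphi_t(0))\to f(0)$.

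### Previous results

Sarason [S] proved that $[\varphi_t,BMOA]=VMOA$ for the rotations. Blasco et al. [B1, B2] began the study of general semigroups and showed that $[\varphi_t,X]$ is the norm closure of $\{f\in X:Gf'\in X\}$. Anderson, Jovovic and Smith [AJS] showed that $[\varphi_t,BMOA]$ is never all of $BMOA$.

Chalmoukis and Daskalogiannis [CD, Theorem 1.1] proved that each of the equalities $[\varphi_t,\mathcal B]=\mathcal B_0$ and $[\varphi_t,BMOA]=VMOA$ holds exactly when the semigroup is elliptic and
$$\lim_{|z|\to1}\frac{1-|z|^2}{|G(z)|}\log\frac1{1-|z|^2}=0.\tag{LVB}$$
They also gave an equivalent mean oscillation condition. Partial results for $BMOA_p$ are in [DG].

The strongest result I know of is due to Chalmoukis and Moreno [CM, Theorem 1.3]. In our notation, it says that for $p>1$, $s>0$ and $p+s\ge2$, the equality $[\varphi_t,X]=X^0$ is equivalent to (LVB). They also treat Morrey-type spaces, which are not Möbius invariant and are not considered here.

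The theorems of [CD] and [CM] decide whether $[\varphi_t,X]$ is the smallest possible space. They do not identify it otherwise, and they do not compare two non-minimal semigroups. We solve both problems.

### New results

The *speed* of a semigroup is
$$v(z)=\frac{|G(z)|}{1-|z|^2}.$$
For $f\in\mathcal B$, put $F=Gf'$, so that $|F|=v\,Df$. Define
$$\Omega_G(f)=\lim_{\delta\to0}\ \sup\Big\{\frac{|F(z)-F(w)|}{v(z)+v(w)}:\ 0<d(z,w)\le\delta\,\big(v(z)+v(w)\big)\Big\}.$$

**Theorem A (description).** *Let $(\varphi_t)$ be any semigroup.*

1. *For every $f\in\mathcal B$,*
$$\Omega_G(f)\le\operatorname{dist}_{\mathcal B}(f,[\varphi_t,\mathcal B])\le2\,\Omega_G(f).$$
2. *Let $X=X_{p,s}$ be admissible and $f\in X$. Then $f\in[\varphi_t,X]$ if and only if $\Omega_G(f)=0$ and*
$$\Theta_M(f):=N_{p,s}\big(\min(Df,1/M)\,\mathbf 1_{\{v>M\}}\big)\longrightarrow0\qquad(M\to\infty).$$

For $0<\varepsilon<1$, define the *$\varepsilon$-plateau* of $v$ by
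$$S_\varepsilon=\{z\in\mathbb D:\ v\ge\varepsilon v(z)\text{ on }B(z,\varepsilon v(z))\}.$$

**Theorem B (comparison).** *Let $(\varphi_t)$ and $(\psi_t)$ be semigroups with generators $G,H$ and speeds $v,u$. Let $R=H/G$, and let $S_\varepsilon$ be the plateaux of $v$. The following are equivalent.*

* **(a)** *$[\varphi_t,X]\subseteq[\psi_t,X]$ for every admissible $X$.*
* **(b)** *$[\varphi_t,X]\subseteq[\psi_t,\mathcal B]$ for some admissible $X$.*
* **(c)** *For every $\varepsilon\in(0,1)$, both of the following hold.*
  * **(C1)** *The function $u/(1+v)$ is bounded on $S_\varepsilon$.*
  * **(C2)** *If $z_n\in S_\varepsilon$ and $w_n\in\mathbb D$ satisfy $u(z_n)\to\infty$, $u(w_n)=O(u(z_n))$ and $d(z_n,w_n)=o(u(z_n))$, then $R(w_n)/R(z_n)\to1$.*

*If these conditions fail, there is a single linear map $T$, bounded from $\ell^\infty$ into $[\varphi_t,X]$ for every admissible $X$, such that*
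$$\|Tb\|_{\mathcal B}\ge\|b\|_\infty,\qquad\operatorname{dist}_{\mathcal B}(Tb,[\psi_t,\mathcal B])\ge\limsup_n|b_n|\qquad(b\in\ell^\infty).\tag{1.1}$$

Under (C1), sequences as in (C2) satisfy, for some $C$ and all large $n$,
$$u(z_n)\le Cv(z_n),\qquad v(w_n)\ge\varepsilon v(z_n)>0.\tag{1.2}$$
So the quotient in (C2) is defined, and $R(z_n)$ and $R(w_n)$ are bounded.

By Theorem B, every inclusion or equality between spaces of strong continuity holds simultaneously in $\mathcal B$, $BMOA$, all $Q_s$ and all $BMOA_p$. The coincidence between $\mathcal B$ and $BMOA$ found in [CD] is the case of the least space.

**Corollary C (minimality).** *For any semigroup and any admissible $X$, the following are equivalent:*

1. *(LVB) holds;*
2. *$[\varphi_t,X]=X^0$;*
3. *$[\varphi_t,X]\subseteq\mathcal B_0$;*
4. *$[\varphi_t,X]$ is separable;*
5. *$[\varphi_t,X]$ contains no isomorphic copy of $\ell^\infty$.*

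*These conditions force the semigroup to be elliptic.*

The equivalence of 1 and 2 is the result of [CD] and [CM] when $p>1$ and $p+s\ge2$. The remaining admissible parameters and conditions 3–5 go beyond those results.

**Corollary D.** *Suppose that $G$ is meromorphic in a neighbourhood of $\overline{\mathbb D}$. Then for every admissible $X=X_{p,s}$,*
$$[\varphi_t,X]=\{f\in X:\ N_{p,s}(Df\,\mathbf 1_{\{v>M\}})\to0\text{ as }M\to\infty\}.$$
*If $H$ is also meromorphic there, then $[\varphi_t,X]\subseteq[\psi_t,X]$ if and only if every zero of $G$ on $\partial\mathbb D$ is a zero of $H$ of at least the same order.*

Section 7 gives a strictly decreasing continuum of spaces $[\varphi_t,X]$, and shows that neither (C1) nor (C2) can be omitted.

The idea of summing sparse logarithmic building blocks comes from [CD]. Here the blocks are averaged along the flow, and no Volterra operators are needed.

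## 2. Preliminaries

We write $N=N_{p,s}$. Implicit constants may depend on $p$ and $s$, but never on the index of a sequence.

Since $K=\cosh^{-2}d$,
$$e^{-2d}\le K\le4e^{-2d},\qquad\int_{\mathbb D}K(a,\cdot)^\sigma d\lambda=\frac{\pi}{\sigma-1}\quad(\sigma>1).\tag{2.1}$$
Put $D_rf(z)=\sup_{B(z,r)}Df$. Subharmonicity and Möbius invariance give the first inequality below. The other two follow from it, using Fubini's theorem for the last:
$$Df(z)^p\lesssim\int_{B(z,1)}(Df)^p\,d\lambda,\qquad\|f\|_{\mathcal B}\lesssim\|f\|_X,\qquad N(D_rf)\le C_r\|f\|_X.\tag{2.2}$$
We also use $|f(z)-f(w)|\le\|f\|_{\mathcal B}\,d(z,w)$.

For a holomorphic self-map $\varphi$ of $\mathbb D$, let
$$J_\varphi=\frac{(1-|z|^2)|\varphi'|}{1-|\varphi|^2}\le1.$$
Then $D(f\circ\varphi)=J_\varphi\cdot Df\circ\varphi$.

**Lemma 1.** *Let $X$ be admissible. There are $C,\theta>0$ such that, for all univalent $\varphi:\mathbb D\to\mathbb D$, all $f\in X$ and all $0<\delta\le1$,*
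$$N\big(D(f\circ\varphi)\,\mathbf 1_{\{J_\varphi\le\delta\}}\big)\le C\delta^\theta\|f\|_X.$$
*In particular, $\|f\circ\varphi\|_X\le C\|f\|_X$.*

*Proof.* Write $J=J_\varphi$, and choose $q$ with $\max(0,2-2s)<q<\min(p,2)$. Where $J\le\delta$ we have $J^p\le\delta^{p-q}J^q$. So it suffices to prove
$$\int(Df\circ\varphi)^pJ^qK(a,\cdot)^s\,d\lambda\lesssim\|f\|_X^p.$$
Composing with automorphisms, we may assume $a=\varphi(a)=0$. By (2.2) and Fubini's theorem, it is then enough to show that for each $w\in\mathbb D$,
$$\int_EJ^q(1-|z|^2)^s\,d\lambda\lesssim\eta^s,\qquad\text{where }E=\varphi^{-1}(B(w,1)),\quad\eta=1-|w|^2.\tag{2.3}$$

By the Schwarz lemma, $1-|z|^2\le C_1\eta$ on $E$, with $C_1$ absolute. The positive harmonic function
$$U(\zeta)=\operatorname{Re}\frac{1+\bar w\zeta}{1-\bar w\zeta}\ge\frac{K(w,\zeta)}\eta$$
is $\gtrsim1/\eta$ on $B(w,1)$, and $U\circ\varphi$ has mean $1$ on each circle $|z|=r$. Hence $E$ meets each such circle in a set of angular measure $\lesssim\eta$. The sets
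$$E_k=\{z\in E:\ 2^{-k-1}C_1\eta<1-|z|^2\le2^{-k}C_1\eta\},\qquad k\ge0,$$
therefore cover $E$ and satisfy $\lambda(E_k)\lesssim2^k$.

By univalence, $\int_EJ^2d\lambda\le\lambda(B(w,1))\lesssim1$. Hölder's inequality gives $\int_{E_k}J^qd\lambda\lesssim2^{k(1-q/2)}$. The integral in (2.3) is thus $\lesssim\eta^s\sum_k2^{k(1-q/2-s)}$, and the series converges. ∎

Hölder's inequality is used for a similar purpose in [CM]. Applying it on each $E_k$ separately gives our larger range of parameters.

We use the following standard facts about semigroups [BP; BCD, Chapters 8 and 10]. Each $\varphi_t$ is univalent, and
$$\partial_t\varphi_t=G\circ\varphi_t=G\varphi_t'.\tag{2.4}$$
The Berkson–Porta formula states that
$$G(z)=(z-\tau)(\bar\tau z-1)P(z),\qquad\operatorname{Re}P\ge0,\quad P\not\equiv0,$$
where $\tau\in\overline{\mathbb D}$ is the Denjoy–Wolff point. The semigroup is *elliptic* if $\tau\in\mathbb D$. Otherwise all orbits tend to $\tau$, and we set $d(z,\tau)=\infty$.

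The function $P$ has no zeros. The Schwarz–Pick inequality $DP\le2\operatorname{Re}P$ gives
$$|P(w)/P(z)|\le e^{2d(z,w)}.\tag{2.5}$$

If $\phi$ is an automorphism of $\mathbb D$, the semigroup $\phi^{-1}\circ\varphi_t\circ\phi$ has generator $\tilde G=(G\circ\phi)/\phi'$ and speed $v\circ\phi$. Also $\tilde G\cdot(f\circ\phi)'=(Gf')\circ\phi$. We use this invariance to normalize.

**Lemma 2.** *Let $X$ be admissible, $g\in X$ and $t>0$. Define pointwise $A_tg=\int_0^tg\circ\varphi_\sigma\,d\sigma$. Then*
$$A_tg\in[\varphi_t,X],\qquad\|A_tg\|_X\le Ct\|g\|_X,\qquad G\,(A_tg)'=g\circ\varphi_t-g.$$
*The space $[\varphi_t,X]$ is closed, and those of its elements $f$ with $Gf'\in X$ are dense in it.*

*Proof.* This is the standard averaging argument; compare [B2, Theorem 1]. The identity follows from (2.4). The norm bound follows from Lemma 1 and Minkowski's integral inequality. In the same way,
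$$(A_tg)\circ\varphi_h-A_tg=\int_t^{t+h}g\circ\varphi_\sigma\,d\sigma-\int_0^hg\circ\varphi_\sigma\,d\sigma$$
has norm $O(h)$. Closedness follows from the uniform bound in Lemma 1. Density follows from
$$\|t^{-1}A_tf-f\|_X\le\sup_{\sigma\le t}\|f\circ\varphi_\sigma-f\|_X,\tag{2.6}$$
which also holds for the seminorm $\|\cdot\|_{\mathcal B}$. ∎

**A half-plane model.** After conjugation, $\tau=0$ or $\tau=1$. For $\zeta=x+iy$ with $x>0$, put
$$\begin{array}{llll}\Phi(\zeta)=e^{-\zeta},&Q=P\circ\Phi,&\rho(x)=\sinh x,&\text{if }\tau=0,\\[2pt] \Phi(\zeta)=\frac{\zeta-1}{\zeta+1},&Q=2P\circ\Phi,&\rho(x)=x,&\text{if }\tau=1.\end{array}$$
In both cases the hyperbolic metric pulls back to $|d\zeta|/(2\rho(x))$. Orbits in $\mathbb D\setminus\{\tau\}$ lift to solutions of $\dot\zeta=Q(\zeta)$, and $v\circ\Phi=|Q|/(2\rho(x))$. Horizontal lines, traversed to the right, map to the geodesics directed towards $\tau$.

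The Schwarz–Pick inequality $|Q'|\le\operatorname{Re}Q/x$ shows that $\operatorname{Re}Q/x$ is non-increasing in $x$. Integrating the same inequality then gives
$$|Q(Lx+iy)|\le|Q(\zeta)|+(L-1)\operatorname{Re}Q(\zeta)\qquad(L\ge1).$$
Since $\rho(Lx)\ge L\rho(x)$ and $\rho(x)\ge x$, the points $z=\Phi(\zeta)$ and $z^L=\Phi(Lx+iy)$ satisfy
$$v(z^L)\le\frac{v(z)}L+\Big(1-\frac1L\Big)\frac{\operatorname{Re}Q(\zeta)}{2\rho(x)},\qquad d(z,z^L)\le\tfrac12\log L.\tag{2.7}$$

**Lemma 3.**

* **(a)** *$v\circ\varphi_t=J_{\varphi_t}v\le v$, and $d(z,\varphi_t(z))\le tv(z)$.*
* **(b)** *$v$ is non-increasing along geodesics directed towards $\tau$.*
* **(c)** *There is an absolute $C_0>1$ such that $C_0^{-1}\le v(w)/v(z)\le C_0$ whenever $d(z,w)\le2$ and $d(z,\tau)\ge3$.*
* **(d)** *There is a constant $C_G$ such that, for holomorphic $f$, $F=Gf'$ and $d(z,w)\le1$,*
$$|F(z)-F(w)|\le C_G\,d(z,w)\,(1+v(z))\,D_2f(z).$$

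*Proof.* The identity in (a) is (2.4). The orbit from $z$ to $\varphi_t(z)$ has length $\int_0^tv(\varphi_\sigma(z))\,d\sigma\le tv(z)$. Part (b) follows from (2.7).

For (c), write
$$v(z)=\tanh d(z,\tau)\,\frac{|1-\bar\tau z|^2}{1-|z|^2}\,|P(z)|.$$
Each factor changes by a bounded ratio on $B(z,2)$. Here we use (2.5), which also applies to $1-\bar\tau z$.

By (c), and by compactness near $\tau$ in the elliptic case, $\sup_{B(z,2)}v\le C_G(1+v(z))$. Cauchy's estimate gives $DF\lesssim\sup_{B(z,2)}|F|$ on $B(z,1)$. Since $|F|=vDf$, part (d) follows. ∎

By (d), pairs with $v(z)+v(w)$ bounded do not contribute to $\Omega_G(f)$. Thus, for $f\in\mathcal B$ and with $V_n=v(z_n)+v(w_n)$,
$$\Omega_G(f)=0\iff\begin{array}{l}F(z_n)-F(w_n)=o(V_n)\text{ whenever}\\ V_n\to\infty\text{ and }d(z_n,w_n)=o(V_n).\end{array}\tag{2.8}$$

We record two properties of plateaux. First, by (c),
$$\{z:\ v(z)\le M,\ d(z,\tau)\ge3\}\subseteq S_\varepsilon\qquad\text{for }\varepsilon=\min(1/C_0,1/M).\tag{2.9}$$
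Second, if $f$ and $F=Gf'$ both belong to $\mathcal B$, then
$$Df\le\varepsilon\,(\|f\|_{\mathcal B}+\|F\|_{\mathcal B})\qquad\text{on }\mathbb D\setminus S_\varepsilon.\tag{2.10}$$
Indeed, for $z\notin S_\varepsilon$ there is $w$ with $v(w)<\varepsilon v(z)$ and $d(z,w)\le\varepsilon v(z)$. Then
$$v(z)Df(z)=|F(z)|\le v(w)\|f\|_{\mathcal B}+d(z,w)\|F\|_{\mathcal B},$$
which gives (2.10).

## 3. Proof of Theorem A

### Part 1

The functional $\Omega_G$ is a seminorm with $\Omega_G(f)\le\|f\|_{\mathcal B}$, and it vanishes when $Gf'\in\mathcal B$. By Lemma 2 it vanishes on $[\varphi_t,\mathcal B]$. This proves the lower bound.

By (2.4), for $z\ne\tau$,
$$D(f\circ\varphi_t-f)(z)=\frac{|F(\varphi_t(z))-F(z)|}{v(z)}.\tag{3.1}$$
Lemma 3(a) now gives $\limsup_{t\to0}\|f\circ\varphi_t-f\|_{\mathcal B}\le2\Omega_G(f)$. The upper bound follows from (2.6), because $A_tf\in[\varphi_t,\mathcal B]$.

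### Part 2: sufficiency

Suppose that $f\in X$, $\Omega_G(f)=0$ and $\Theta_M(f)\to0$. Fix $0<\delta<1$ and $M\ge1$, and write
$$\Delta_t=D(f\circ\varphi_t-f),\qquad J_t=J_{\varphi_t},\qquad h_M=\min(Df,1/M)\mathbf 1_{\{v>M\}}.$$
By Part 1, $\sup\Delta_t\le1/M$ for all small $t$. Take such a $t$ with $t\le\delta/M$.

On $\{v\le M/\delta\}$, formula (3.1) and Lemma 3(a),(d) give
$$\Delta_t\le C_G\,t\,(1+M/\delta)\,D_2f.$$
By (2.2), the $N$-norm of the right side tends to $0$ with $t$.

On $\{v>M/\delta\}$ we use
$$\Delta_t\le\min(Df,1/M)+\min(D(f\circ\varphi_t),1/M).$$
At points of this set where $J_t>\delta$, we have $v\circ\varphi_t=J_tv>M$. Hence, on this set,
$$\Delta_t\le h_M+(h_M\circ\varphi_t)\mathbf 1_{\{J_t>\delta\}}+D(f\circ\varphi_t)\mathbf 1_{\{J_t\le\delta\}}.$$
By the Schwarz–Pick inequality and a change of variables,
$$\begin{aligned}\int_{\{J_t>\delta\}}(h_M\circ\varphi_t)^pK(a,\cdot)^s\,d\lambda&\le\delta^{-2}\int(h_M\circ\varphi_t)^pK(\varphi_t(a),\varphi_t(\cdot))^sJ_t^2\,d\lambda\\&\le\delta^{-2}\Theta_M(f)^p.\end{aligned}$$
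Together with Lemma 1, this gives
$$\limsup_{t\to0}N(\Delta_t)\le(1+\delta^{-2/p})\Theta_M(f)+C\delta^\theta\|f\|_X.$$
Let $M\to\infty$ and then $\delta\to0$.

### Part 2: necessity

If $f\in[\varphi_t,X]$, then $\Omega_G(f)=0$ by (2.2) and Part 1. We have $\Theta_M(f)\le\Theta_M(g)+\|f-g\|_X$ for all $g\in X$. By Lemma 2 we may therefore assume that $F=Gf'\in X$.

Fix $\beta$ with $\max(0,1-s)<\beta<1$. We prove that for $L\ge2$ and $M\ge1$,
$$\Theta_M(f)^p\le CL^{1-s-\beta}\|f\|_X^p+C_LM^{-p}(1+\|F\|_X^p),\tag{3.2}$$
with constants independent of $f$ and of the semigroup. Letting $M\to\infty$ and then $L\to\infty$ completes the proof.

Because the constants are uniform, conjugation reduces (3.2) to a bound for the integral at $a=0$, namely $\int h_M^p(1-|z|^2)^sd\lambda$. After a rotation, $\tau\in[0,1]$. Write
$$z=e^{-x+iy},\qquad z^*=e^{-Lx+iy},\qquad x>0,\quad|y|\le\pi.$$

*An exceptional region.* The set $W=\{x\ge1/L\}\cup\{|y|\le Lx\}$ has finite measure for $(1-|z|^2)^sd\lambda$, because $s>0$. Since $h_M\le1/M$, it contributes at most $C_LM^{-p}$.

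*A pointwise estimate off $W$.* Outside $W$,
$$|z-z^*|\le Lx<|y|\lesssim|z-\tau|\le|1-\tau z|,\qquad1-|z^*|^2\asymp L(1-|z|^2).$$
The Berkson–Porta formula therefore gives
$$\kappa(z):=\frac{v(z^*)}{v(z)}\lesssim\frac1L\Big|\frac{P(z^*)}{P(z)}\Big|.$$
Put $r=\frac12\log L$. Then $d(z,z^*)\le r$, so $\kappa\lesssim1$ by (2.5). As $p>\beta$, it follows that $\kappa^p\lesssim L^{-\beta}|P(z^*)/P(z)|^\beta$.

If also $v(z)>M$, then
$$Df(z)\le\frac{|F(z^*)|+|F(z)-F(z^*)|}{v(z)}\le\kappa(z)Df(z^*)+\frac rM\,D_rF(z).$$
By (2.2), the last term contributes at most $C_LM^{-p}\|F\|_X^p$. The first term contributes at most a constant times
$$L^{-\beta}\int_0^{1/L}x^{s-2}\int_{-\pi}^\pi\Big|\frac{P(z^*)}{P(z)}\Big|^\beta Df(z^*)^p\,dy\,dx.\tag{3.3}$$

*Averaging in $y$.* Fix $x<1/L$, and divide $[-\pi,\pi]$ into intervals $I$ of length between $Lx$ and $2Lx$. The points $z^*$ with $y\in I$ form a set of hyperbolic diameter at most $1$. Let $z_I^*$ be one of them.

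Since $\beta<1$, the function $U=\operatorname{Re}(P^{-\beta})$ is positive, harmonic and comparable to $|P|^{-\beta}$. The Poisson kernel of the disc $\{|z|<e^{-x}\}$ at $z_I^*$ is $\gtrsim1/|I|$ on the arc corresponding to $I$. Hence
$$\int_I|P(z)|^{-\beta}dy\lesssim|I|\,|P(z_I^*)|^{-\beta}.$$
Using (2.5) once more,
$$\int_I\Big|\frac{P(z^*)}{P(z)}\Big|^\beta Df(z^*)^p\,dy\lesssim|I|\sup_{y\in I}Df(z^*)^p\le\int_ID_1f(z^*)^p\,dy.$$
Sum over $I$ and substitute $x'=Lx$. Then (3.3) is at most a constant times
$$L^{1-s-\beta}\int_0^1(x')^{s-2}\int_{-\pi}^\pi D_1f(e^{-x'+iy})^p\,dy\,dx'\lesssim L^{1-s-\beta}\|f\|_X^p.$$
This proves (3.2) and Theorem A. ∎

## 4. Test functions

We first show that the flow moves a point of a plateau by a distance comparable to its speed.

**Lemma 4.** *Let $z_n\in S_\varepsilon$ with $|z_n|\to1$. After passing to a subsequence, there are $t,c>0$ such that $d(z_n,\varphi_t(z_n))\ge c\,v(z_n)>0$ for all $n$.*

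*Proof.* Write $v_n=v(z_n)$. We may assume that $d(z_n,\tau)\ge3$, and that $(v_n)$ is either bounded or tends to infinity.

Suppose $v_n\le M$. Conjugate $z_n$ to $0$, and let $G_n$ be the new generator. Then $|G_n(0)|=v_n$, and $|G_n|\le C_0v_n$ on $B(0,2)$ by Lemma 3(c). By Cauchy's estimate, there is an absolute $r_0>0$ such that $|G_n-G_n(0)|\le v_n/2$ on $B(0,r_0)$. The orbit of $0$ stays in this ball up to time $t=r_0/M$. Integrating the differential equation shows that its position at time $t$ has modulus at least $tv_n/2$. Its hyperbolic distance from $0$ is at least as large.

Suppose $v_n\to\infty$. Put $t=\varepsilon/2$ and $L=2/\varepsilon$, and take $n$ so large that $\log L\le\varepsilon v_n$. Lift the orbit $z=\varphi_\sigma(z_n)$, $0\le\sigma\le t$, to the half-plane model. By Lemma 3(a) and (2.7), $z^L\in B(z_n,\varepsilon v_n)$. Since $z_n\in S_\varepsilon$ and $\dot x=\operatorname{Re}Q\ge0$, (2.7) yields
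$$\varepsilon v_n\le v(z^L)\le\frac{\varepsilon v_n}2+\frac{\dot x}{2\rho(x)}.$$
The function $\int_1^xd\xi/(2\rho(\xi))$, viewed on the disc, is $1$-Lipschitz for $d$. For $\tau=0$ it equals a constant minus $d(\cdot,0)$, and for $\tau=1$ it equals $\frac12\log x$. Along the orbit it increases at rate at least $\varepsilon v_n/2$. Therefore $d(z_n,\varphi_t(z_n))\ge\varepsilon^2v_n/4$. ∎

**Lemma 5.** *Let $z_n,z_n'\in\mathbb D$ with $|z_n|\to1$ and $\ell_n=d(z_n,z_n')>0$. After passing to a subsequence, there are geodesic segments $\Gamma_n$ and functions $g_n$, holomorphic near $\overline{\mathbb D}$, such that:*

1. *$\Gamma_n\subseteq B(z_n,1+\ell_n)$ and $d(0,\Gamma_n)\ge n-1$;*
2. *$|g_n|\le1+\ell_n$ and $Dg_n(z)\lesssim e^{-d(z,\Gamma_n)}$ on $\mathbb D$;*
3. *$|g_n(z_n')-g_n(z_n)|\gtrsim\ell_n$;*
4. *$N_{p,s}\big(\sum_nDg_n\big)<\infty$ for all $p\ge1$ and $s>0$.*

*Proof.* Let $\phi_n$ be the automorphism taking $z_n$ to $0$ and $z_n'$ to $\tanh\ell_n$. For real $x$, let
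$$m_x(z)=\frac{z-\tanh x}{1-z\tanh x}.$$
Then $|m_x|<1$ on $\mathbb D$, $Dm_x=K(\tanh x,\cdot)$, and $m_x(\tanh\xi)=\tanh(\xi-x)$. For an interval $I_n$ chosen below, put
$$g_n=\int_{I_n}m_x\circ\phi_n\,dx,\qquad\Gamma_n=\phi_n^{-1}(\tanh I_n).$$
If $\nu_n$ denotes hyperbolic length on $\Gamma_n$, then
$$|g_n|\le|I_n|,\qquad Dg_n(z)\le\int K(w,z)\,d\nu_n(w),$$
$$g_n(z_n')-g_n(z_n)=\int_{I_n}\big(\tanh(\ell_n-x)+\tanh x\big)\,dx.\tag{4.1}$$

Passing to a subsequence, we are in one of two cases.

* The $\ell_n$ are bounded by some $\ell$. Take $I_n=[0,1]$. The integrand in (4.1) is at least $\ell_n\cosh^{-2}(1+\ell)$.
* $\ell_n\to\infty$. The segments corresponding to $[0,\ell_n/3]$ and $[2\ell_n/3,\ell_n]$ are at distance $\ell_n/3$ from each other. Take for $I_n$ one whose segment is at distance at least $\ell_n/6$ from $0$. The integrand in (4.1) is at least $\tanh(\ell_n/2)$.

In both cases property 3 holds and $d(0,\Gamma_n)\to\infty$. Pass to a further subsequence with
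$$d(0,\Gamma_{n+1})\ge1+\max_{w\in\Gamma_n}d(0,w).$$
Then property 1 holds.

Let $\nu=\sum\nu_n$. A ball of radius $r$ meets at most $2r+1$ of the segments, each in length at most $2r$. By (2.1),
$$\sup_{a\in\mathbb D}\int K(w,a)^\delta\,d\nu(w)<\infty\qquad\text{for every }\delta>0.\tag{4.2}$$
On $\Gamma_n$ we have $K(\cdot,z)\le2e^{-d(z,\Gamma_n)}K(\cdot,z)^{1/2}$, so (4.2) gives property 2. It also shows that $h=\sum Dg_n$ is bounded.

Finally, let $0<\delta<\min(1,s/2)$ and $\sigma=1+s-2\delta>1$. By (2.1) and the triangle inequality, $K(w,z)K(a,z)\le16K(w,a)$. Consequently
$$K(w,z)K(a,z)^s\le16^\delta K(w,a)^\delta\big(K(w,z)^\sigma+K(a,z)^\sigma\big).$$
Integrating against $d\lambda(z)\,d\nu(w)$ and using (2.1) and (4.2) gives $N_{1,s}(h)<\infty$. Since $h$ is bounded, property 4 follows. ∎

## 5. Proof of Theorem B

The implication (a)⇒(b) is immediate.

### (c) implies (a)

We first prove $[\varphi_t,\mathcal B]\subseteq[\psi_t,\mathcal B]$. By Lemma 2 and Theorem A, it suffices to show that $\Omega_H(f)=0$ whenever $f$ and $F=Gf'$ belong to $\mathcal B$.

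Suppose not. By (2.8), there are $\eta>0$ and points $z_n,w_n$ such that $U_n=u(z_n)+u(w_n)\to\infty$, $d(z_n,w_n)=o(U_n)$, and
$$|(Hf')(z_n)-(Hf')(w_n)|\ge2\eta U_n.\tag{5.1}$$
Interchanging $z_n$ and $w_n$ where necessary, we have $u(z_n)Df(z_n)\ge\eta U_n$. It follows that $U_n=O(u(z_n))$ and $Df(z_n)\ge\eta$. By (2.10), all $z_n$ lie in one plateau $S_\varepsilon$.

Now (C2) gives $R(w_n)=(1+o(1))R(z_n)$, and $R(w_n)$ is bounded by (1.2). Since $Hf'=RF$,
$$\begin{aligned}|(Hf')(z_n)-(Hf')(w_n)|&\le|R(z_n)-R(w_n)|\,|F(z_n)|+|R(w_n)|\,\|F\|_{\mathcal B}\,d(z_n,w_n)\\&=o(u(z_n)).\end{aligned}$$
This contradicts (5.1), and the Bloch inclusion follows.

Next let $X$ be admissible and $f\in[\varphi_t,X]$. The Bloch inclusion gives $\Omega_H(f)=0$. By (C1) and (2.9), $u$ is bounded on every set $\{v\le M\}$. So for each $M$ and all sufficiently large $M'$,
$$\min(Df,1/M')\mathbf 1_{\{u>M'\}}\le\min(Df,1/M)\mathbf 1_{\{v>M\}}.$$
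Applying Theorem A(2) to both semigroups gives $f\in[\psi_t,X]$.

### If (c) fails, the map $T$ exists

This also proves (b)⇒(c), since (1.1) is incompatible with (b).

**Step 1: choice of points.** For some $\varepsilon$, one of the following cases occurs. We write $u_n=u(z_n)$ and $v_n=v(z_n)$.

*Case I: (C1) fails.* Choose $z_n\in S_\varepsilon$ with $u_n/(1+v_n)\to\infty$, and set $r_n=\sqrt{u_n(1+v_n)}$. Thus $1+v_n=o(r_n)$ and $r_n=o(u_n)$. Move from $z_n$ along the geodesic towards the Denjoy–Wolff point $\tau'$ of $(\psi_t)$. Let $w_n$ be the point at distance $r_n$, or $\tau'$ itself if it is reached first. By Lemma 3(b), $u(w_n)\le u_n$.

*Case II: (C1) holds and (C2) fails.* Choose $z_n,w_n$ as in (C2), with $|R(w_n)/R(z_n)-1|\ge\eta>0$ for all $n$.

In both cases $u_n\to\infty$, so $|z_n|\to1$. Also $u(w_n)=O(u_n)$ and $d(z_n,w_n)=o(u_n)$. Define
$$\Lambda_nf=\frac{(Hf')(z_n)-(Hf')(w_n)}{u_n+u(w_n)}.$$
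For $f\in\mathcal B$, Theorem A(1) gives
$$|\Lambda_nf|\le\|f\|_{\mathcal B},\qquad\limsup_n|\Lambda_nf|\le\Omega_H(f)\le\operatorname{dist}_{\mathcal B}(f,[\psi_t,\mathcal B]).\tag{5.2}$$

**Step 2: choice of functions.** Apply Lemma 4 to obtain $t>0$, and then Lemma 5 with $z_n'=\varphi_t(z_n)$. Thus $v_n\lesssim\ell_n\le tv_n$. Put
$$f_n=A_tg_n,\qquad F_n=Gf_n'=g_n\circ\varphi_t-g_n.$$
By Lemma 5, for some $c>0$,
$$Df_n(z_n)\ge c,\qquad\|F_n\|_{\mathcal B}\lesssim1,\qquad|F_n|\le2(1+tv_n),\tag{5.3}$$
and
$$Df_n(w)\lesssim\int_0^te^{-d(\varphi_\sigma(w),\Gamma_n)}\,d\sigma\qquad(w\in\mathbb D).\tag{5.4}$$

We claim that $\liminf|\Lambda_nf_n|>0$.

In Case I we have $|(Hf_n')(z_n)|\ge cu_n$, so it suffices to show that $(Hf_n')(w_n)=o(u_n)$. If $w_n=\tau'$, this term is zero. For the other indices, $d(z_n,w_n)=r_n$, and we show that $Df_n(w_n)\to0$.

* If $v(w_n)\ge r_n/(2t)$, then (5.3) gives $Df_n(w_n)\le4t(1+tv_n)/r_n\to0$.
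* If $v(w_n)<r_n/(2t)$, then the orbit of $w_n$ stays in $B(w_n,r_n/2)$ up to time $t$. Its distance from $\Gamma_n$ is at least $r_n/2-1-tv_n\to\infty$. So $Df_n(w_n)\to0$ by (5.4).

In Case II, $R(w_n)$ is bounded by (1.2). By (5.3),
$$\begin{aligned}|(Hf_n')(z_n)-(Hf_n')(w_n)|&\ge|R(z_n)-R(w_n)|\,|F_n(z_n)|-|R(w_n)|\,\|F_n\|_{\mathcal B}\,d(z_n,w_n)\\&\ge\eta cu_n-o(u_n).\end{aligned}$$
This proves the claim. Discarding finitely many terms, we have $|\Lambda_nf_n|\ge c_1>0$ for all $n$.

**Step 3: summation.** For fixed $n$, (5.4) shows that $\Lambda_nf_k\to0$ as $k\to\infty$.

For fixed $k$, univalence of the $\varphi_\sigma$ and Minkowski's inequality give $\|f_k'\|_{L^2(dA)}\le t\|g_k'\|_{L^2(dA)}<\infty$. Hence $Df_k(z)\to0$ as $|z|\to1$. For each $\delta>0$ we therefore have $|Hf_k'|\le\delta u+C_{\delta,k}$. Since $u_n\to\infty$, this gives $\Lambda_nf_k\to0$ as $n\to\infty$.

We can thus choose a subsequence inductively so that, after relabelling,
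$$|\Lambda_nf_k|\le c_12^{-n-k}\qquad(n\ne k,\quad n,k\ge1).$$
For $b\in\ell^\infty$, set
$$Tb=\frac2{c_1}\,A_t\Big(\sum_kb_k\big(g_k-g_k(0)\big)\Big).$$
The series converges locally uniformly by Lemma 5(1),(2). By Lemma 5(4) and Lemma 2, $T$ is bounded into $[\varphi_t,X]$ for every admissible $X$. Finally,
$$|\Lambda_n(Tb)|=\frac2{c_1}\Big|\sum_kb_k\Lambda_nf_k\Big|\ge2|b_n|-2^{1-n}\|b\|_\infty.$$
Together with (5.2), this proves (1.1). ∎

## 6. Proofs of the corollaries

Testing the definition of $S_\varepsilon$ at the point $0$ gives
$$\varepsilon v(z)\le v(0)+d(0,z)\qquad(z\in S_\varepsilon).\tag{6.1}$$
In particular, $G(z)\to0$ as $|z|\to1$ within a plateau.

### Proof of Corollary C

Condition (LVB) says that $d(0,z)/v(z)\to0$ as $|z|\to1$. It forces ellipticity, because a non-elliptic orbit tends to $\partial\mathbb D$ with bounded speed.

We claim that (LVB) holds if and only if every $S_\varepsilon$ is relatively compact in $\mathbb D$. One direction follows from (6.1).

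For the other, suppose $S_\varepsilon\subseteq B(0,r_\varepsilon)$, and start from any $z_0$. As long as $z_k\notin S_\varepsilon$, choose $z_{k+1}$ with
$$d(z_k,z_{k+1})\le\varepsilon v(z_k),\qquad v(z_{k+1})<\varepsilon v(z_k).$$
The process either stops in $S_\varepsilon$ or converges in $\mathbb D$ to a zero of $v$, which also lies in $S_\varepsilon$. Hence
$$d(0,z_0)\le r_\varepsilon+\frac\varepsilon{1-\varepsilon}\,v(z_0).$$
Since $\varepsilon$ is arbitrary, (LVB) follows.

Now let $\psi_t(z)=e^{-t}z$. Since $p+s>1$, (2.1) gives $\|f\|_X\lesssim\sup|f'|$. So every $f\circ\psi_t$ with $t>0$ lies in $X^0$, and every polynomial lies in $[\psi_t,X]$. Therefore $[\psi_t,X]=X^0$.

A semigroup with relatively compact plateaux satisfies condition (c) against every other semigroup, since (C1) is automatic and (C2) is vacuous. The dilations satisfy (LVB), so $X^0\subseteq[\varphi_t,X]$ always. If $(\varphi_t)$ satisfies (LVB), the reverse inclusion holds too. Thus 1 implies 2, and 2 clearly implies 3, 4 and 5.

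If (LVB) fails, some $S_\varepsilon$ is not relatively compact. The dilations have speed $|z|/(1-|z|^2)$, so (C1) fails by (6.1). The map $T$ of Theorem B embeds $\ell^\infty$ isomorphically in $[\varphi_t,X]$, and its range is not contained in $\mathcal B_0$. Hence 2–5 all fail. ∎

### Proof of Corollary D

We first show that $v$ is bounded on each plateau. Otherwise there are $z_n\in S_\varepsilon$ with $v(z_n)\to\infty$ and $z_n\to\zeta\in\partial\mathbb D$. By (6.1), $\zeta$ is a zero of $G$, say of order $k$. Near $\zeta$,
$$v(z)\asymp\frac{|z-\zeta|^k}{1-|z|}.$$
Take $w_n$ on the radius through $z_n$ with $1-|w_n|=|z_n-\zeta|^k$. Then $|w_n-\zeta|\lesssim|z_n-\zeta|$, so $v(w_n)=O(1)$. Also $d(z_n,w_n)=O(\log v(z_n))$. This contradicts $z_n\in S_\varepsilon$.

It follows from (2.10) and Lemma 2 that every $f\in[\varphi_t,\mathcal B]$ satisfies
$$Df(z)\to0\quad\text{as }v(z)\to\infty.\tag{6.2}$$
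Conversely, for $f\in\mathcal B$, (6.2) gives $|Gf'|\le\delta v+C_\delta$ for each $\delta>0$. Then $\Omega_G(f)=0$ by (2.8).

Under (6.2), for each $M$ we have $N(Df\mathbf 1_{\{v>M'\}})\le\Theta_M(f)$ for all large $M'$. In the other direction, $N(Df\mathbf 1_{\{v>M\}})\to0$ implies $\Theta_M(f)\to0$. It also implies (6.2), by (2.2) and Lemma 3(c). Theorem A now gives the description of $[\varphi_t,X]$.

Since $v$ is bounded on plateaux, (C1) makes (C2) vacuous. In view of (2.9), condition (c) therefore says exactly that $u$ is bounded on every set $\{v\le M\}$. These sets accumulate on $\partial\mathbb D$ only at zeros of $G$.

If $H$ vanishes to at least the same order at each such zero, then $u\lesssim v$ near these points, and (c) holds. Otherwise, let $\zeta$ be a boundary zero of $G$ of order $k$ at which $H$ has smaller order. Let $z\to\zeta$ with $1-|z|=\frac12|z-\zeta|^k$. Then $v(z)$ stays bounded and $u(z)\to\infty$, so (c) fails. ∎

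## 7. Examples

**A continuum of distinct spaces.** Let $\mathcal L(z)=\log\frac{e^2}{1-z}$. Then $\mathcal L\in\mathcal B$ and $\operatorname{Re}\mathcal L>1$. For $0\le\alpha\le1$, put
$$G_\alpha(z)=-z(1-z)\mathcal L(z)^\alpha.$$
The argument of $\mathcal L(z)$ lies between $0$ and $-\arg(1-z)$. So $(1-z)\mathcal L^\alpha$ has positive real part, and $G_\alpha$ generates a semigroup $(\varphi_t^\alpha)$ by the converse part of the Berkson–Porta theorem. We claim that, for every admissible $X$,
$$X^0\subsetneq[\varphi_t^\alpha,X]\subsetneq[\varphi_t^\beta,X]\qquad(0\le\beta<\alpha\le1).$$

The first inclusion is strict because (LVB) fails along $(0,1)$.

For $|z|\ge\frac12$ the speed satisfies $v_\alpha\asymp A|\mathcal L|^\alpha$, where $A(z)=|1-z|/(1-|z|)\ge1$. By (6.1), plateaux accumulate on the circle only at $1$. For $z$ near $1$, the point $w=1-|1-z|$ satisfies
$$v_\alpha(w)\asymp v_\alpha(z)/A(z),\qquad d(z,w)\lesssim1+\log A(z).$$
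Hence $A$ is bounded on each plateau of $v_\alpha$, and all the speeds $v_\gamma$, $0\le\gamma\le1$, are $O(|\mathcal L|)$ there.

For any ordered pair of these semigroups, sequences as in (C2) thus satisfy $d(z_n,w_n)=o(|\mathcal L(z_n)|)$. So $\mathcal L(w_n)/\mathcal L(z_n)\to1$, and (C2) holds. Since $v_\beta\le v_\alpha$, Theorem B gives $[\varphi_t^\alpha,X]\subseteq[\varphi_t^\beta,X]$.

For small $\varepsilon$ and real $x$ near $1$, we have $|\mathcal L|\ge\mathcal L(x)/2$ on $B(x,\varepsilon v_\beta(x))$. So all such $x$ lie in one plateau of $v_\beta$. Since $v_\alpha(x)/(1+v_\beta(x))\to\infty$, (C1) fails for the reverse inclusion. This proves the claim, and shows that (C1) cannot be omitted.

**Condition (C2) cannot be omitted.** Take $G=G_1$ and
$$H(z)=-z\Big(\sum_{j\ge1}\frac{2^{-j}}{1-r_jz}\Big)^{-1},\qquad r_j=1-e^{-2^j}.$$
The sum has positive real part, so $H$ is a generator. At $x=1-e^{-\xi}$ with $\xi$ large,
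$$u(x)=\frac{x}{(1+x)\,m(\xi)},\qquad m(\xi)=\sum_{j\ge1}\frac{2^{-j}}{1+xe^{\xi-2^j}}\asymp\frac1\xi.$$
Thus $u(x)\asymp v(x)\asymp\xi$. Each plateau of $v$ lies within bounded hyperbolic distance of $[0,1)$, so Lemma 3(c) gives (C1).

Let $z_k$ and $w_k$ correspond to $\xi=2^k-k$ and $\xi=2^k+k$. For large $k$ these points lie in one plateau, and $d(z_k,w_k)=O(k)=o(u(z_k))$. We have $m(2^k-k)\sim2^{1-k}$ and $m(2^k+k)\sim2^{-k}$, whereas $v(w_k)/v(z_k)\to1$. Therefore $R(w_k)/R(z_k)\to2$, and (C2) fails.

## References

[AJS] A. Anderson, M. Jovovic, W. Smith, *Composition semigroups on BMOA and $H^\infty$*, J. Math. Anal. Appl. 449 (2017); arXiv:2606.28647.

[BP] E. Berkson, H. Porta, *Semigroups of analytic functions and composition operators*, Michigan Math. J. 25 (1978), 101–115.

[B1] O. Blasco, M. D. Contreras, S. Díaz-Madrigal, J. Martínez, A. G. Siskakis, *Semigroups of composition operators in BMOA and the extension of a theorem of Sarason*, Integral Equations Operator Theory 61 (2008), 45–62.

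[B2] O. Blasco, M. D. Contreras, S. Díaz-Madrigal, J. Martínez, M. Papadimitrakis, A. G. Siskakis, *Semigroups of composition operators and integral operators in spaces of analytic functions*, Ann. Acad. Sci. Fenn. Math. 38 (2013), 67–89.

[BCD] F. Bracci, M. D. Contreras, S. Díaz-Madrigal, *Continuous Semigroups of Holomorphic Self-maps of the Unit Disc*, Springer, 2020.

[CD] N. Chalmoukis, V. Daskalogiannis, *Holomorphic semigroups and Sarason's characterization of vanishing mean oscillation*, Rev. Mat. Iberoam. 39 (2023), 321–340; arXiv:2106.01294.

[CM] N. Chalmoukis, Á. M. Moreno, *Maximal subspaces of strong continuity for composition semigroups*, arXiv:2603.01996 (2026).

[DG] V. Daskalogiannis, P. Galanopoulos, *Semigroups of composition operators and integral operators in BMOA-type spaces*, arXiv:2103.04371.

[S] D. Sarason, *Functions of vanishing mean oscillation*, Trans. Amer. Math. Soc. 207 (1975), 391–405.
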